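# A polymatroid bound for the algebraic rank of divisors on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caporaso, Len and Melo proved that the algebraic rank of a divisor class on a graph is at most its Baker–Norine rank. We prove a stronger, purely combinatorial upper bound. It can be 0 when the Baker–Norine rank is arbitrarily large, and it decides exactly when the uniform algebraic rank is positive. We determine all possible pairs of algebraic and Baker–Norine ranks, and answer the two closing questions of Caporaso, Len and Melo in the negative. We also extend their equality theorem from binary graphs to a family containing all complete and complete bipartite graphs that have a cycle.

## 1. Introduction

Fix an algebraically closed field $k$ of any characteristic. Let $G$ be a finite connected vertex-weighted graph, with loops and multiple edges allowed. For a nodal curve $X$ with dual graph $G$ and a divisor $d$ on $G$, let $r^{\max}(X,d)$ be the maximum of $h^0(X,L)-1$ over line bundles $L$ of multidegree $d$. The *algebraic rank* [C] and the *uniform algebraic rank* [BCM] of a divisor class $\delta$ are

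$$r^{\rm alg}(\delta)=\max_X\min_{d\in\delta}r^{\max}(X,d),\qquad r^{\rm ALG}(\delta)=\min_{d\in\delta}\max_X r^{\max}(X,d).$$

Write $r_G$ for the Baker–Norine rank, extended to weighted graphs as in [CLM].

### Previous results

The main theorem of Caporaso, Len and Melo [CLM] is $r^{\rm alg}\le r_G$. They prove equality when $r_G\le0$, on binary graphs, and for rank-explicit classes on weightless loopless graphs. The best general bound I know is due to Barbosa, Christ and Melo [BCM]:

$$r^{\rm alg}\le r^{\rm ALG}\le r_G.$$

Kawaguchi and Yamaki [KY] proved $r^{\rm alg}=r_G$ for hyperelliptic graphs when $\operatorname{char}k\ne2$, and for non-hyperelliptic graphs of genus 3. Len [L], using Cartwright's matroid divisors [Ca], showed that $r^{\rm alg}$ can depend on $k$.

The examples of $r^{\rm alg}<r_G$ in [CLM] and [L] all have $r_G=2$. The paper [CLM] ends with two questions, which to my knowledge have remained open.

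* **Question 5.18.** Does $r_G(\delta)=1$ imply $r^{\rm alg}(\delta)=1$?
* **Question 5.19.** Are there always $d\in\delta$ and $X$ with $r^{\max}(X,d)=r_G(\delta)$?

### New results

Let $V$ be the vertex set, $E$ the set of non-loop edges, and $E_v\subset E$ the set of those at $v$. Let $g(v)$ be the weight of $v$ plus the number of loops at $v$. Put

$$\phi_v(t)=0\quad(t<0),\qquad \phi_v(t)=1+\max\{t-g(v),\lfloor t/2\rfloor\}\quad(t\ge0).$$

A *polymatroid* on $V\sqcup E$ is a monotone, submodular, integer-valued function $\rho$ on its subsets with $\rho(\emptyset)=0$. Call $\rho$ *$d$-admissible* if:

* **(A1)** $\rho(e)\le1$ for all $e\in E$;
* **(A2)** $\rho(\{v\}\cup E_v)=\rho(v)$ for all $v\in V$;
* **(A3)** $\rho(v)-\rho(S)\le\phi_v(d(v)-|S|)$ for all $v\in V$ and $S\subset E_v$.

The zero function is admissible, and there are only finitely many $d$-admissible polymatroids. Define

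$$\mu(d)=\max\{\rho(V):\rho\text{ is }d\text{-admissible}\},\qquad r^{\rm mat}(\delta)=\min_{d\in\delta}\mu(d)-1.$$

**Theorem A.** For every weighted graph and every class $\delta$,

$$r^{\rm alg}(\delta)\le r^{\rm ALG}(\delta)\le r^{\rm mat}(\delta)\le r_G(\delta).$$

Moreover, $\min\{r^{\rm ALG}(\delta),1\}=\min\{r^{\rm mat}(\delta),1\}$.

No invariant independent of $k$ can satisfy the last identity with 2 in place of 1. Indeed, the proof in [L] shows that the Fano divisor has $r^{\rm ALG}=2$ exactly in characteristic 2.

The next theorem measures the improvement over $r_G$. It also answers Question 5.18 negatively.

**Theorem B.** The following hold for weightless loopless graphs.

1. For every $c\ge1$ there is a graph of genus $4c^2$ with a class such that $r_G=c$ and $r^{\rm alg}=r^{\rm ALG}=r^{\rm mat}=0$.
2. For every $0\le\ell\le c$, the same graph has a class with $(r^{\rm alg},r_G)=(\ell,c)$ and a class with $(r^{\rm ALG},r_G)=(\ell,c)$.
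3. There are graphs of genus $g\to\infty$ with classes such that $r_G\ge(\frac16-o(1))g$ and $r^{\rm mat}=o(g)$.

Thus the pairs $(r^{\rm alg},r_G)$ that occur are exactly $(-1,-1)$ and the pairs $(\ell,c)$ with $0\le\ell\le c$.

The answer to Question 5.19 is also negative, even up to a constant factor.

**Theorem C.** For every integer $\lambda\ge1$ there is a class $\delta$ with $r_G(\delta)>0$ on a weightless loopless graph such that, for all $X$ and all $d\in\delta$,

$$r^{\max}(X,d)\notin[\,r_G(\delta)/\lambda,\ \lambda\, r_G(\delta)\,].$$

Finally, let $p\ge2$ and $m,q\ge0$ with $m+q\ge1$. Let $G_{p,m,q}$ be the weightless graph with $p$ vertices pairwise joined by $m$ edges, and $q$ further vertices, each joined by one edge to each of the first $p$. This family contains the binary graphs $G_{2,m,0}$, the complete graphs $G_{p,1,0}$ and the complete bipartite graphs $G_{p,0,q}$.

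**Theorem D.** On $G_{p,m,q}$ we have $r^{\rm alg}=r_G$ for every class. In fact, there is a single regular smoothing of a curve dual to $G_{p,m,q}$ in which every class $\delta$ lifts to a line bundle of rank $r_G(\delta)$ on the general fibre.

For complete and complete bipartite graphs, rank algorithms were known [CL, DL], and the gonality sequences were known to match those of curves in $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$ [CP, CDJP]. For complete graphs, the possible splitting types were known to match those on plane curves [A+]. Theorem D lifts each individual class.

**Sources of ideas.** Matroidal structures are used to study linear series in [Ca, L, AG], and polymatroid relaxations of rank problems are standard in network coding. Lemma 2 abstracts the filtration in [CLM, Lemma 4.1]. The graphs in §4 generalize Ye Luo's non-liftable example [ABBR, Example 5.13]. The functions in §6 were suggested by the description of line bundles on spectral curves through splitting types; compare [LV].

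## 2. Notation and quoted results

For a total order $\prec$ on $V$, let $\operatorname{in}_\prec(v)$ be the number of edges joining $v$ to earlier vertices. We use the following facts.

**(F1)** A line bundle of degree $t$ on an integral nodal curve of arithmetic genus $g(v)$ has $h^0\le\phi_v(t)$. This follows from Riemann–Roch and Clifford's theorem.

**(F2)** [CLM, Lemma 3.3] For an effective divisor $z$, put $z^{\deg}(v)=z(v)+\min\{z(v),g(v)\}$. If $d-z^{\deg}$ is equivalent to an effective divisor for every effective $z$ of degree $s\ge0$, then $r_G(d)\ge s$.

**(F3)** [BN, Proposition 3.1] For each $u\in V$, every class contains a $u$-reduced divisor $d$. This means that $d$ is nonnegative away from $u$, and every nonempty $A\subset V\setminus\{u\}$ contains a vertex $v$ with more than $d(v)$ edges to $V\setminus A$.

**(F4)** [BN, Lemma 2.7 and Theorem 3.3] Suppose $G$ is weightless and loopless. Put

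$$a_{d,\prec}(v)=d(v)+1-\operatorname{in}_\prec(v),\qquad b(d,\prec)=\sum_v\max\{a_{d,\prec}(v),0\}.$$

Then $r_G(\delta)+1$ is the minimum of $b(d,\prec)$ over all $d\in\delta$ and all orders $\prec$.

**(F5)** [CLM, Lemma 2.7] Let $\mathcal L$ be a line bundle on a regular one-parameter smoothing of $X$, with multidegree in $\delta$ on $X$. Then its rank on the general fibre is at most $r^{\rm alg}(\delta)$.

**(F6)** Adding one vertex to a divisor raises each of $r^{\rm alg}$, $r^{\rm ALG}$ and $r_G$ by 0 or 1. For the first two, this holds for $r^{\max}$ by twisting with a smooth point, and it passes to minima and maxima. Since $r^{\rm alg}(0)=0$ by [CLM, Corollary 4.3], effective classes have $r^{\rm alg}\ge0$.

Write $h(d)=1+\max_X r^{\max}(X,d)$, so that $r^{\rm ALG}(\delta)=\min_{d\in\delta}h(d)-1$.

Two elements $x,y$ of rank one in a polymatroid are *parallel* if $\rho(\{x,y\})=1$. By submodularity this is an equivalence relation, and a parallel class together with all elements of rank zero has rank one.

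## 3. Proof of Theorem A

**Lemma 1.** $h(d)\le\mu(d)$.

*Proof.* Let $L$ have multidegree $d$ on $X=\bigcup C_v$. For $T\subset V\sqcup E$, let $\rho(T)$ be the codimension in $H^0(X,L)$ of the space of sections vanishing on all components and nodes in $T$. This is the dimension of a sum of subspaces of $H^0(X,L)^*$, so $\rho$ is a polymatroid. Conditions (A1) and (A2) are clear, and $\rho(V)=h^0(X,L)$.

For $S\subset E_v$, restrict to $C_v$ the sections that vanish at the nodes in $S$. The image has dimension $\rho(v)-\rho(S)$ and lies in $H^0(C_v,L|_{C_v}(-S))$. So (F1) gives (A3). ∎

**Lemma 2.** For every order $\prec$, we have $\mu(d)\le\sum_v\phi_v(d(v)-\operatorname{in}_\prec(v))$. Consequently $r^{\rm mat}\le r_G$.

*Proof.* Let $\rho$ be $d$-admissible. Let $A$ be the set of vertices preceding $v$, and $S$ the set of edges from $v$ to $A$. By (A2) and submodularity, $\rho(A\cup S)=\rho(A)$ and $\rho(S\cup\{v\})=\rho(v)$. Hence

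$$\rho(A\cup\{v\})-\rho(A)\le\rho(A\cup S\cup\{v\})-\rho(A\cup S)\le\rho(v)-\rho(S).$$

Apply (A3) and sum over $v$ to get the first assertion.

By (F2), there is an effective $z$ of degree $r_G(\delta)+1$ such that the class $\delta-[z^{\deg}]$ has no effective representative. Choose $d\in\delta$ with $d-z^{\deg}$ being $u$-reduced. This reduced divisor is negative at $u$. Start with $u$ and repeatedly apply the condition in (F3) to the set of vertices not yet chosen. This gives an order with

$$d(v)-\operatorname{in}_\prec(v)\le z^{\deg}(v)-1\quad\text{for all }v.$$

We have $\phi_v(z^{\deg}(v)-1)=z(v)$, as one checks in the cases $z(v)=0$, $1\le z(v)\le g(v)$ and $z(v)>g(v)$. Since $\phi_v$ is nondecreasing, $\mu(d)\le\deg z=r_G(\delta)+1$. ∎

These lemmas and the trivial inequality $r^{\rm alg}\le r^{\rm ALG}$ prove the chain of inequalities. For the last assertion we need a standard fact, which we prove in all characteristics.

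**Lemma 3.** Let $\omega,l\ge0$ and $t\ge2$. There is an integral nodal curve of geometric genus $\omega$ with $l$ nodes that has a generically étale morphism of degree $t$ to $\mathbb P^1$.

*Proof.* Take $t$ copies of $\mathbb P^1$ and $\omega+t-1$ distinct points $x_i\in\mathbb A^1$. Over each $x_i$ glue two of the copies, so that the result is connected. This gives a nodal curve of arithmetic genus $\omega$, finite and flat of degree $t$ over $\mathbb P^1$.

Over a Zariski neighbourhood of $x_i$, it is the disjoint union of $\{y(y-x+x_i)=0\}$ and $t-2$ trivial sheets. Deform this equation to $y(y-x+x_i)=\epsilon$. Away from the $x_i$ the cover is étale, so it lifts uniquely over nilpotent thickenings. The local deformations therefore glue compatibly modulo every power of $\epsilon$.

Grothendieck's existence theorem gives a finite flat cover of $\mathbb P^1_{k[[\epsilon]]}$. Its generic fibre is smooth, geometrically connected, of genus $\omega$, and generically étale over the line. Spreading out and specializing gives such a cover over $k$. Finally, identify two points in each of $l$ distinct unramified fibres. ∎

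**Lemma 4.** If $j\in\{1,2\}$ and $\mu(d)\ge j$, then $h(d)\ge j$.

*Proof.* If $\rho$ is a $d$-admissible polymatroid, so is its truncation $\min\{\rho,j\}$. So we may take $\rho$ with $\rho(V)=j$ and all values at most $j$.

Assign pairwise non-proportional nonzero vectors $\xi_P\in k^j$ to the parallel classes $P$. (If $j=1$ there is only one class.) Put $\xi_x=\xi_P$ for $x\in P$, and $\xi_x=0$ if $\rho(x)=0$.

For each $v$ we construct:

* an integral nodal curve $C_v$ with the geometric genus and number of nodes prescribed by $G$;
* distinct smooth points $p_{v,e}\in C_v$ for $e\in E_v$;
* a line bundle $L_v$ of degree $d(v)$ and a tuple $\sigma_v\in H^0(C_v,L_v)^j$, such that $\sigma_v(p_{v,e})=\xi_e$ in suitable trivializations of the fibres.

Let $S_0$ be the set of edges of rank zero in $E_v$. Put $t=d(v)-|S_0|$, and write $\Delta=\sum_{e\in S_0}p_{v,e}$. By (A3), $\rho(v)\le\phi_v(t)$.

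*Case $\rho(v)=0$.* By (A2), $S_0=E_v$. Take $\sigma_v=0$ and choose the other data arbitrarily.

*Case $\rho(v)=1$.* Then $t\ge0$, and by (A2) every edge in $E_v\setminus S_0$ is parallel to $v$. Choose the pointed curve arbitrarily, together with one further smooth point $o$. Let $L_v=\mathcal O(\Delta+t\,o)$, and let $\sigma_v$ be $\xi_v$ times its canonical section.

*Case $\rho(v)=2$.* Then $j=2$ and $t\ge1$, with $t\ge2$ unless $g(v)=0$. Choose a generically étale map $\pi:C_v\to\mathbb P^1$ of degree $t$, using Lemma 3 if $t\ge2$. After composing with an automorphism of $\mathbb P^1$, we may assume that $\pi$ is étale over every point $[\xi_P]$.

For each class $P$, the set $S_0\cup(P\cap E_v)$ has rank at most one. So (A3) gives $|P\cap E_v|\le t$. We can therefore choose the points $p_{v,e}$ for $e\in P\cap E_v$ to be distinct points of $\pi^{-1}([\xi_P])$. Choose further distinct smooth points for the edges in $S_0$. Let $L_v=\pi^*\mathcal O(1)\otimes\mathcal O(\Delta)$. Let $\sigma_v$ be the pullback of the two homogeneous coordinates, multiplied by the canonical section of $\mathcal O(\Delta)$.

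Now glue $p_{v,e}$ to $p_{w,e}$ for each edge $e=vw$, and glue the fibres using the chosen trivializations. We obtain a curve $X$ dual to $G$, a line bundle $L$ of multidegree $d$, and a tuple $\sigma\in H^0(X,L)^j$.

If some vertex has rank two, the entries of $\sigma$ are independent already on that component. Otherwise, since $\rho(V)=j$, the vertices of rank one meet at least $j$ parallel classes. Their vectors $\xi_v$ span $k^j$, so the entries of $\sigma$ are again independent. ∎

Lemmas 1 and 4 give $\min\{h(d),2\}=\min\{\mu(d),2\}$ for every $d$. Minimizing over $d\in\delta$ completes the proof of Theorem A.

**Remark.** Computing $r^{\rm mat}$ is a finite problem. Sections supported on one component give $\mu(d)\ge h(d)\ge d(v)-|E_v|-g(v)+1$ for every $v$. So only an explicit finite set of $d\in\delta$ can satisfy $\mu(d)\le r_G(\delta)+1$.

## 4. Proof of Theorem B

Let $\Gamma$ be a weightless loopless graph and let $c\ge1$. Form $\Gamma^{[c]}$ by attaching to each vertex $v$ a new vertex $v'$, joined to $v$ by $c+1$ edges. Put $H=\sum_{v\in V(\Gamma)}v$. Linear equivalences on $\Gamma$ remain valid on $\Gamma^{[c]}$, by firing $v'$ together with $v$. Also $(c+1)v\sim(c+1)v'$.

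Call a nonempty set $A\subset V(\Gamma)$ *$c$-closed* if each of its vertices has at most $c$ edges to $V(\Gamma)\setminus A$.

**Lemma 5.** On $\Gamma^{[c]}$, the number $\mu(cH)$ is at most the maximum number of pairwise disjoint $c$-closed sets.

*Proof.* Let $\rho$ be $cH$-admissible. Let $S$ be the set of $c+1$ edges joining $v$ to $v'$, and let $e\in S$. By (A3) at $v$, (A2) at $v'$ and (A3) at $v'$,

$$\rho(v)\le\rho(S)\le\rho(v')\le\rho(e)\le\min\{1,\rho(v)\}.$$

So $v$, $e$ and $v'$ either all have rank zero, or all have rank one and are parallel. Hence the rank of the whole vertex set is at most the number of parallel classes that meet $V(\Gamma)$.

Suppose $v\in V(\Gamma)$ has rank one. By (A3), at most $c$ edges at $v$ have rank zero. An edge $vw$ of $\Gamma$ of rank one is parallel to both $v$ and $w$, by (A2). So each nonempty intersection of a parallel class with $V(\Gamma)$ is $c$-closed. ∎

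**Proof of (1).** Let $B_c=K_{2c+1}^{[c]}$. Its genus is $c(2c-1)+c(2c+1)=4c^2$. A $c$-closed set in $K_{2c+1}$ has at least $c+1$ vertices, so any two such sets meet.

For every $v\in V(K_{2c+1})$ we have

$$H\sim(2c+1)v\sim cv+(c+1)v'.$$

Thus $r_{B_c}(H)\ge1$. Lemma 5 and superadditivity of the Baker–Norine rank give

$$\mu(cH)\le1,\qquad r_{B_c}(cH)\ge c. \tag{1}$$

Remove chips from $cH$ one at a time. By (F6), we reach a divisor $d_0$ with $0\le d_0\le cH$ and $r_{B_c}(d_0)=c$. Every $d_0$-admissible polymatroid is $cH$-admissible, so $\mu(d_0)\le1$. By Theorem A and (F6), the ranks $r^{\rm alg}$, $r^{\rm ALG}$ and $r^{\rm mat}$ of $d_0$ are all zero. ∎

For $c=1$ this is a counterexample to Question 5.18 in genus 4.

**Proof of (2).** Put $G=B_c$, and let $r$ denote either $r^{\rm alg}$ or $r^{\rm ALG}$. Call two divisors *neighbours* if their difference is $\pm v$ or $u-v$ for vertices $u,v$. By (F6), the values of $r$ on neighbours differ by at most one.

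We claim that $\Lambda=\{d:r_G(d)=c\}$ is connected under this relation. Fix a vertex $u$. Along a line $d+\mathbb Zu$, the rank $r_G$ rises from $-1$ to $\infty$ in steps of 0 or 1. So the line meets $\Lambda$ in a nonempty interval. Let $d_1$ be the first element of this interval. For every vertex $v$,

$$r_G(d_1-u+v)\le c\le r_G(d_1+v).$$

The outer terms differ by at most one, so one of these two divisors lies in $\Lambda$. Thus the intervals on the lines through $d$ and $d+v$ are joined. This proves the claim.

The set $\Lambda$ contains $d_0$, and $r(d_0)=0$. Now fix an order $\prec$ and put

$$d_2=(c+1)u+\sum_v(\operatorname{in}_\prec(v)-1)v.$$

By (F4), $r_G(d_2)\le c$. Since $\deg d_2=g(G)+c$, Riemann–Roch on curves gives $r(d_2)\ge c$. Hence $r(d_2)=r_G(d_2)=c$. Along a path in $\Lambda$ from $d_0$ to $d_2$, the function $r$ takes every value from $0$ to $c$. ∎

**Proof of (3).** Let $\Gamma$ be a connected cubic graph with $n$ vertices and girth $\gamma$. Such graphs exist with arbitrarily large girth, by a classical theorem of Erdős and Sachs. The graph $G=\Gamma^{[1]}$ has genus $g=3n/2+1$. Every 1-closed set contains a cycle, so Lemma 5 gives $\mu(H)\le n/\gamma$.

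On $\Gamma$, the divisor $H$ is canonical, so it has rank $n/2$. Let $z$ be an effective divisor on $G$ of degree at most $n/4$. Put

$$\bar z=\sum_{v\in V(\Gamma)}(z(v)+2z(v'))\,v.$$

Then $\deg\bar z\le n/2$, so $H-\bar z$ is equivalent to an effective divisor. So is $\bar z-z$, because $2v\sim2v'$. Hence $r_G(H)\ge\lfloor n/4\rfloor$. Now let $\gamma\to\infty$. ∎

## 5. Proof of Theorem C

Take $c=2\lambda$, $B=B_c$ and $d_B=cH$. By (1), Lemma 1 and (F4),

$$h(d_B)\le1,\qquad b(d_B,\prec)\ge c+1\ \text{ for every order }\prec\text{ on }V(B). \tag{2}$$

Let $\varepsilon$ be the number of edges of $B$. Put

$$\kappa=\sum_{v\in V(B)}(d_B(v)+1),\qquad s=\kappa+1,\qquad N=\lambda s\kappa+1,\qquad M=N+s\varepsilon.$$

Form $G$ from disjoint copies $B^1,\dots,B^s$ of $B$ by joining any two vertices in different copies by $M$ *new* edges. Orient the new edges from lower to higher index. Define

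$$d(v)=d_B(v)+\#\{\text{new edges pointing to }v\},\qquad\delta=[d].$$

Ordering the vertices copy by copy and applying (F4) gives

$$r_G(\delta)+1\le s\kappa. \tag{3}$$

Every $d'\in\delta$ has the form

$$d'(v)=d(v)+\sum_{e=vw}(f(w)-f(v))$$

for some $f:V\to\mathbb Z$. Call $f$ *tame* if $f(w)-f(u)\in\{0,1\}$ for every new edge $u\to w$.

**Claim 1.** If $f$ is not tame, then $h^0(X,L)\ge N$ for every $(X,L)$ of multidegree $d'$, and $b(d',\prec)\ge N$ for every order $\prec$.

*Proof.* For $A\subset V$, put

$$\chi(A)=\sum_{v\in A}(d'(v)+1)-\#\{\text{edges with at least one end in }A\}.$$

This is the Euler characteristic of the restriction of $L$ to the subcurve given by $A$, twisted down by the nodes where that subcurve meets its complement. Sections of this bundle extend by zero to $X$, so $h^0(X,L)\ge\chi(A)$. Also $b(d',\prec)\ge\sum_{v\in A}a_{d',\prec}(v)\ge\chi(A)$.

Take $A=\{v:f(v)\le\tau\}$ for an integer $\tau$. Only $s\varepsilon$ edges of $G$ are not new. The definitions of $d$ and $d'$ therefore give

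$$\chi(A)\ge-s\varepsilon+\#\{\text{new edges from }V\setminus A\text{ to }A\}+\sum_{\substack{e=vw\\ v\in A,\ w\notin A}}(f(w)-f(v)-1).$$

Every term of the last sum is nonnegative. Since $f$ is not tame, some new edge $u\to w$ has $f(w)<f(u)$ or $f(w)\ge f(u)+2$. In the first case take $\tau=f(w)$; the middle term is then at least $M$. In the second case take $\tau=f(u)$; the last sum is then at least $M$. In both cases $\chi(A)\ge N$. ∎

**Claim 2.** If $f$ is tame, then $h(d')\le2\kappa$, and $b(d',\prec)\ge\kappa(c+1)$ for every order $\prec$.

*Proof.* Any two values of $f$ differ by at most one. For two vertices in the same copy, this follows by comparing both with a vertex in another copy. So we may assume that $f$ is the indicator function of a set $Z$. No new edge points out of $Z$, so

$$Z=Z'\cup B^{i+1}\cup\dots\cup B^s\quad\text{for some }i\text{ and some }Z'\subset B^i.$$

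Consider the sequence of pieces

$$Z',\ B^{i+1},\dots,B^s,\ B^1,\dots,B^{i-1},\ B^i\setminus Z'.$$

Let $O$ be the acyclic orientation of the new edges from earlier to later pieces. It is obtained from the original orientation by reversing the new edges that enter $Z$. Thus $d'(v)$ equals $d_B(v)$ plus the in-degree of $v$ in $O$, except that one chip has moved along each edge of $B^i$ from $Z'$ to $B^i\setminus Z'$.

Filter $H^0(X,L)$ by vanishing on successive pieces. Each graded part embeds in the space of sections on one piece of $L$ twisted down by the nodes shared with earlier pieces. On $B^j$ with $j\ne i$, this twist has multidegree $d_B$, so it contributes at most 1 by (2). On the two pieces of $B^i$, its degree at each $v$ is at most $d_B(v)$, so together they contribute at most $\kappa$. Hence $h^0(X,L)\le s-1+\kappa=2\kappa$.

Now let $\prec$ be any order. Suppose first that it induces $O$ on the new edges. By (2), each $B^j$ with $j\ne i$ contributes at least $c+1$ to $b(d',\prec)$. The total is at least $\kappa(c+1)$.

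Suppose instead that $\prec$ induces a different orientation of the new edges. Its in-degrees differ from those of $O$, because otherwise the edges on which the two disagree would contain a directed cycle of $O$. The in-degrees of both orientations are multiples of $M$ and have the same sum. So some vertex $v$ has at least $M$ more incoming new edges in $O$ than in $\prec$. Then

$$a_{d',\prec}(v)\ge M-2\varepsilon\ge N\ge\kappa(c+1),$$

where the last step uses $s>\kappa\ge c+1$. ∎

By (F4), (3) and the two claims,

$$2\lambda\kappa\le\kappa(c+1)-1\le r_G(\delta)<s\kappa.$$

If $f$ is tame, then $r^{\max}(X,d')<2\kappa\le r_G(\delta)/\lambda$. Otherwise $r^{\max}(X,d')\ge\lambda s\kappa>\lambda r_G(\delta)$. This proves Theorem C. ∎

## 6. Proof of Theorem D

Let $G=G_{p,m,q}$. Call the first $p$ vertices *horizontal*, and let $W$ be the set of the other $q$ vertices.

### A normal form for divisor classes

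**Lemma 6.** For every class $\delta$, there are a numbering $v_1,\dots,v_p$ of the horizontal vertices, a partition $W=W_1\sqcup\dots\sqcup W_p$ with possibly empty parts, and integers $a_1,\dots,a_p$ with the following properties. Here $a_{p+1}=a_1$.

1. $r_G(\delta)+1=\sum_i\max\{a_i,0\}$.
2. The integers $c_i=m+|W_i|-a_i+a_{i+1}$ are nonnegative.
3. The class $\delta$ contains the divisor $d$ given by $d(v_i)=a_1-1+\sum_{l<i}c_l$ and $d(w)=i-1$ for $w\in W_i$.

*Proof.* Call a pair $(d,\prec)$ with $d\in\delta$ *optimal* if it minimizes $b$, and write $a=a_{d,\prec}$.

Move the first vertex of the order to the end, and let it borrow one chip along each of its edges. This preserves both the class of $d$ and the function $a$. So we may rotate the order freely, and regard it as cyclic.

Suppose $a(w)>0$ for some $w\in W$. Rotate $w$ to the front, and then move it just past the first horizontal vertex $v$. This lowers $a(w)$ by one, raises $a(v)$ by one, and changes nothing else. If $a(w)<0$, rotate $w$ to the end, and then move it just before the last horizontal vertex. This has the opposite effect. Neither move increases $b$. Hence some optimal pair has $a=0$ on $W$.

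Among such optimal pairs, choose one minimizing $\sum_v a(v)^2$. If $m=0$, then $W\ne\emptyset$, and permuting a run of consecutive horizontal vertices does not change $a$. In that case, sort each maximal run in the cyclic order so that $a$ is nondecreasing along it.

After a rotation, write the order as $v_1,W_1,v_2,W_2,\dots,v_p,W_p$, and put $a_i=a(v_i)$. Property (1) is (F4). For (3), note that $\operatorname{in}_\prec(w)=i$ for $w\in W_i$, and that

$$d(v_i)=a_i-1+\sum_{l<i}(m+|W_l|)=a_1-1+\sum_{l<i}c_l.$$

For (2), put $n=m+|W_i|$. If $n=0$, then $c_i\ge0$ by the sorting. Suppose $a_i-a_{i+1}>n>0$. Rotate so that the order begins with $v_i,W_i,v_{i+1}$, and exchange $v_i$ with $v_{i+1}$. The values $a_i,a_{i+1}$ become $a_i-n,\ a_{i+1}+n$, and all other values are unchanged. The new values lie strictly between the old ones and have the same sum. By convexity, $b$ does not increase and $\sum a(v)^2$ decreases. This contradicts our choice. ∎

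### The smoothing

Let $\mathbb F_m$ be the Hirzebruch surface obtained from the total space of $\mathcal O_{\mathbb P^1}(m)$ by adding a section $\Sigma$ at infinity. Use affine coordinates $x$ on the base and $y$ on the fibre. Let $F_\alpha$ be the fibre over $x=\alpha$, and put $F=F_\infty$.

Choose general polynomials $f_1,\dots,f_p$ of degree $m$. The closures $C_i$ of their graphs are disjoint from $\Sigma$. Any two of them meet transversally in $m$ points, and no three have a common point. We have

$$\operatorname{div}(y-f_i)=C_i-\Sigma-mF.$$

Choose general elements $\beta_w\in k$ for $w\in W$, and a general set $R\subset k$ of $pm+q$ elements. Put

$$X=\sum_iC_i+\sum_{w\in W}F_{\beta_w},\qquad Y=p\Sigma+\sum_{\gamma\in R}F_\gamma.$$

The curve $X$ is nodal with dual graph $G$. The divisors $X$ and $Y$ are linearly equivalent and have no common component, and $Y$ avoids the nodes of $X$.

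Let $s_X$ and $s_Y$ be their defining sections, and consider the pencil $X_t=\{s_X=t\,s_Y\}$. This family is smooth at the smooth points of $X$. At each node it has the formal local equation $uv=t$. So over a neighbourhood of $t=0$ it is a regular smoothing of $X$, with smooth connected fibres for $t\ne0$. It does not depend on $\delta$.

The base points of the pencil are

$$P_{i,\gamma}=C_i\cap F_\gamma,\qquad P_w=\Sigma\cap F_{\beta_w}.$$

They are smooth points of $X$, and they define constant sections of the family.

Let $t\ne0$. The curve $X_t$ meets each component of $X$ in the same subscheme as $Y$ does. It meets each component of $Y$ in the same subscheme as $X$ does. Writing $F$ also for its restriction to $X_t$, we obtain on $X_t$:

$$
\begin{aligned}
\operatorname{div}(y-f_i)&=\sum_{\gamma\in R}P_{i,\gamma}-\sum_{w\in W}P_w-mF,\\
\operatorname{div}(x-\beta_w)&=pP_w-F,\\
\operatorname{div}(x-\gamma)&=\sum_iP_{i,\gamma}-F.
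\end{aligned}\tag{4}
$$

### Lifting a class

Given $\delta$, take the data of Lemma 6, and number the curves $C_i$ so that $C_i$ corresponds to $v_i$. The $c_i$ are nonnegative and sum to $pm+q$. So we can partition $R=R_1\sqcup\dots\sqcup R_p$ with $|R_i|=c_i$. On the total space of the family, define

$$\mathcal D=(a_1-1)F+\sum_{l<i}\ \sum_{\gamma\in R_l}P_{i,\gamma}+\sum_i\sum_{w\in W_i}(i-1)P_w.$$

Its multidegree on $X$ is the divisor $d\in\delta$ of Lemma 6(3).

For $1\le j\le p$, put

$$\psi_j=\prod_{l<j}\frac{(y-f_l)\prod_{w\in W_l}(x-\beta_w)}{\prod_{\gamma\in R_l}(x-\gamma)}.$$

Write $[\,\cdot\,]$ for the indicator of a condition. By (4), the divisor of $\psi_j$ on $X_t$ has the following coefficients.

* At $P_{i,\gamma}$ with $\gamma\in R_l$, the coefficient is $[i<j]-[l<j]$, which is at least $-[l<i]$.
* At $P_w$ with $w\in W_i$, it is $-(j-1)+p\,[i<j]$, which is at least $-(i-1)$.
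* The coefficient of $F$ is $-\sum_{l<j}(m+|W_l|-c_l)=a_j-a_1$.

Hence

$$\mathcal D|_{X_t}+\operatorname{div}(\psi_j)\ge(a_j-1)F.$$

So the functions $x^n\psi_j$ with $0\le n<a_j$ are sections of $\mathcal O(\mathcal D)|_{X_t}$.

These functions are linearly independent. Indeed, $\psi_j$ has degree exactly $j-1<p$ in $y$, while the function field $k(x,y)$ of $X_t$ has degree $X\cdot F=p$ over $k(x)$. Therefore

$$h^0(X_t,\mathcal O(\mathcal D)|_{X_t})\ge\sum_j\max\{a_j,0\}=r_G(\delta)+1.$$

For general $t$, (F5) and Theorem A now give

$$r_G(\delta)\le h^0(X_t,\mathcal O(\mathcal D)|_{X_t})-1\le r^{\rm alg}(\delta)\le r_G(\delta).$$

This proves Theorem D. ∎
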